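\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lring}{\mathfrak{L}_{\rm ring}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\ec}{\prec_\exists}

\numberwithin{equation}{section}

\title{On rational places over imperfect large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, without resolution of singularities, that a large field with finitely many Artin--Schreier extensions is existentially closed in every extension with a rational place. We also solve one problem of Knaf and Kuhlmann on constant extensions, and determine the strength of a second one.
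\end{abstract}

\maketitle

\section{Introduction}

\noindent
By the valuative criterion of properness, a $K$-rational place of a function field $F/K$ gives a $K$-rational point on every proper model of $F$. If on some model this point is smooth, and $K$ is large in the sense of Pop \cite{Pop}, then the rational points are Zariski dense, which is to say that $K$ is existentially closed in $F$. In characteristic zero such a model exists by local uniformisation. In positive characteristic local uniformisation is open, but over perfect fields Kuhlmann was able to do without it:

\begin{theorem}[{\cite[Theorem 17]{Kuh04}}]\label{thm:Kuhlmann}
A perfect large field $K$ is existentially closed in every extension that has a $K$-rational place.
\end{theorem}

We say that a large field $K$, perfect or not, \emph{satisfies} (R4) if the conclusion of Theorem \ref{thm:Kuhlmann} holds for it. Whether all large fields do is an open problem. The name is taken from Anscombe, Dittmann and Fehm \cite{ADF23}, who show that a positive answer would follow from local uniformisation, and would make the existential theory of $\mathbb{F}_q(\!(t)\!)$ with a constant for $t$ decidable. Extensions of transcendence degree at most three are covered by \cite{CP19}; see also the report \cite{PS26} on resolution in large characteristic. For imperfect fields and arbitrary transcendence degree there is the following recent result of Knaf and Kuhlmann, which however changes the base field:

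\begin{theorem}[{\cite[Theorem 2]{KK26}}]\label{thm:KK}
Let $K$ be large and let $F/K$ be finitely generated with a $K$-rational place. Then there is a finite purely inseparable extension $K'/K$ such that every algebraic extension $K''$ of $K'$ is existentially closed in $FK''$.
\end{theorem}

We show that a finiteness condition on the absolute Galois group makes such a change unnecessary. Throughout, all fields are of characteristic $p>0$, and $K^\perf$ is the perfect hull of $K$.

\begin{theorem}\label{thm:main}
Let $K$ be a large field with only finitely many Galois extensions of degree $p$.
\begin{enumerate}[$(a)$]
\item Every smooth $K$-variety with a $K^\perf$-rational point has a $K$-rational point.
\item $K$ is existentially closed in an extension $L$ if and only if $L/K$ is separable and $K^\perf$ is existentially closed in $LK^\perf$.
\item $K$ satisfies {\rm(R4)}.
\end{enumerate}
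\end{theorem}

There is no restriction on $p$, on the dimension, or on the degree of imperfection. The finiteness condition holds if $K$ is \emph{bounded}, i.e.~has finitely many separable extensions of each degree. By Chernikov, Kaplan and Simon \cite{CKS} it also holds if the theory of $K$ is ${\rm NTP}_2$. Hence:

\begin{corollary}
Every bounded large field satisfies {\rm(R4)}, and so does every large field whose theory is ${\rm NTP}_2$, in particular simple or {\rm NIP}.
\end{corollary}

We do not obtain (R4) for all large fields. In particular $\mathbb{F}_q(\!(t)\!)$ remains open, see Remark \ref{rem:local}. For the fields that we do cover, the comparison with the perfect hull can be pushed beyond existential sentences:

\begin{theorem}\label{thm:intro_transfer}
Let $K$ be as in Theorem \ref{thm:main} and of finite degree of imperfection, and suppose that the theory of $K^\perf$ is model complete. Then $K\equiv L$ for every large field $L$ of the same degree of imperfection with $K^\perf\equiv L^\perf$. If $K^\perf$ is decidable, then so is $K$.
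\end{theorem}

Knaf and Kuhlmann pose two problems in connection with Theorem \ref{thm:KK}. The first asks when a discrete place with finite purely inseparable residue extension becomes rational after a finite purely inseparable constant extension. They note that a construction of Nagata gives a counterexample over every field of infinite degree of imperfection, and leave open whether there is one in finite degree of imperfection. The second problem, which they attribute to Fehm, asks whether Theorem \ref{thm:KK} holds without finite generation.

\begin{theorem}\label{thm:intro_KK}
Let $K$ be a field of finite degree of imperfection.
\begin{enumerate}[$(a)$]
\item If $v$ is a discrete valuation on an extension $F$ of $K$, trivial on $K$ and with residue field finite and purely inseparable over $K$, then there is a finite purely inseparable extension $K'/K$ such that $FK'$ has residue field $K'$.
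\item If $K$ is large, then Theorem \ref{thm:KK} holds for $K$ without the assumption of finite generation if and only if $K$ satisfies {\rm(R4)}.
\end{enumerate}
\end{theorem}

Thus the first problem has a positive answer for all function fields over $K$ precisely when $[K:K^p]$ is finite. The second one has a positive answer for the fields of Theorem \ref{thm:main}, see Remark \ref{rem:P2}.

The work closest to Theorem \ref{thm:main} is that of Kuhlmann \cite{Kuh22}, who proves that a nontrivially valued field with finitely many Artin--Schreier extensions is dense in its perfect hull. For henselian $K$, part $(a)$ can be deduced from this, but a large field need not carry a henselian valuation. The deformation of $w^p-b$ into $w^p-\sigma^{p-1}w-b$ that we use is classical, and underlies the notion of dependent defect in \cite{Kuh10}. We carry it out over $K(\!(s)\!)$ for all differences of finitely many parameters at once, bring these parameters down to $K$ by Weil restriction, and then apply the pigeonhole principle. Theorem \ref{thm:intro_transfer} contains Ershov's theorem on separably closed fields of finite degree of imperfection \cite{Ershov}; for results of a similar kind on henselian valued fields see \cite{KP16,JS26}.

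Section \ref{sec:prelim} collects conventions and standard facts. Theorem \ref{thm:main} is proven in Sections \ref{sec:points} and \ref{sec:places}, Theorem \ref{thm:intro_transfer} (with parameters) in Section \ref{sec:transfer}, and Theorem \ref{thm:intro_KK} in Section \ref{sec:constants}.

\section{Notation and preliminaries}
\label{sec:prelim}

\noindent
By a \emph{$K$-variety} we mean a separated $K$-scheme of finite type. The \emph{degree of imperfection} of $K$ is the $e\in\mathbb{N}\cup\{\infty\}$ with $[K:K^p]=p^e$. It does not change in finite extensions. An extension $L/K$ is separable if and only if a $p$-basis of $K$ stays $p$-independent in $L$. For these facts see \cite[\S\S2.6--2.7]{FJ}.

The value group and residue field of a valuation $v$ on $L$ are written $vL$ and $Lv$, and $v$ is \emph{discrete} if $vL\cong\mathbb{Z}$. We keep the letter $v$ for its unique extension to a purely inseparable extension of $L$. A \emph{$K$-rational place} of $L$ is a valuation $v$ on $L$, trivial on $K$, with $Lv=K$. If there is one, then $L/K$ is regular \cite[Lemma 2.6.9]{FJ}.

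Fields are structures in the language of rings $\Lring$, and extensions of a field $C$ are structures in its expansion $\Lring(C)$ by constants for the elements of $C$. We write $K\ec L$ if $K$ is existentially closed in $L$, that is, if every existential $\Lring(K)$-sentence true in $L$ is true in $K$. It is enough to test this on sentences asserting that a system of polynomial equations is solvable.

A field $K$ is \emph{large} if every smooth $K$-curve with a $K$-rational point has infinitely many. This is a computable scheme of first-order axioms, it is equivalent to $K\ec K(\!(s)\!)$, and it passes to algebraic extensions \cite[\S1]{Pop}.

We put $\wp(x)=x^p-x$ and call $K$ \emph{AS-finite} if the additive group $K/\wp(K)$ is finite. By Artin--Schreier theory this says that $K$ has finitely many Galois extensions of degree $p$.

\begin{lemma}\label{lem:AS}
If $K'/K$ is purely inseparable, then $K/\wp(K)\rightarrow K'/\wp(K')$ is bijective. In particular, if $K$ is large and AS-finite, then so is $K'$.
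\end{lemma}

\begin{proof}
Every $x\in K'$ is congruent modulo $\wp(K')$ to each $x^{p^n}$, and these lie in $K$ for large $n$. If $x\in K'$ and $\wp(x)\in K$, then $x$ is separable over $K$, so $x\in K$.
\end{proof}

\begin{lemma}\label{lem:ec}
Let $L/K$ be a field extension.
\begin{enumerate}[$(a)$]
\item If $L/K$ is separable and every smooth affine $K$-variety with an $L$-rational point has a $K$-rational point, then $K\ec L$.
\item If $K\ec L$, then $L/K$ is regular, and $K'\ec LK'$ for every algebraic extension $K'/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $y$ be a solution in $L$ of a system of equations over $K$. As $K(y)/K$ is separable, ${\rm Spec}\,K[y]$ has a nonempty smooth affine open subscheme. It has the $L$-rational point $y$, hence a $K$-rational point, and this point solves the system.

$(b)$ Regularity is well known, see for example \cite[\S3]{KK26}. A system of equations over $K'$ and a solution in $LK'$ involve only a finite subextension of $K'/K$, so assume that $K'/K$ is finite. Then a $K$-basis of $K'$ is an $L$-basis of $LK'$. Expanding the unknowns and the equations in this basis gives a system over $K$ which is solvable in $L$, hence in $K$. So the original system is solvable in $K'$.
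\end{proof}

\section{Purely inseparable points}
\label{sec:points}

\noindent
For an $\mathbb{F}_p$-algebra $R$ and $c\in R$ we consider the Artin--Schreier algebra
$$
 R_c=R[z]/(z^p-z-c),
$$
which is free over $R$ with basis $1,z,\dots,z^{p-1}$. If $c\in\wp(R)$, then there is an $R$-algebra homomorphism $R_c\rightarrow R$. Our first observation holds over any field: a purely inseparable point of degree $p$ deforms to points over many Artin--Schreier algebras.

\begin{lemma}\label{lem:deform}
Let $K$ be a field, $b\in K\setminus K^p$, and $X$ a smooth affine $K$-variety with $X(K(b^{1/p}))\neq\emptyset$. Let $E=K(\!(s)\!)$. Then $X(E_{b\mu^p})\neq\emptyset$ for every $\mu\in E\setminus K[\![s]\!]$.
\end{lemma}

\begin{proof}
Put $\sigma=\mu^{-1}\in sK[\![s]\!]$ and
$$
 A=K[\![s]\!][w]/(w^p-\sigma^{p-1}w-b).
$$
The ring $A$ is finite and free over $K[\![s]\!]$, so it is $s$-adically complete, and $A/sA\cong K(b^{1/p})$ as a $K$-algebra. Since $X$ is smooth, all maps $X(A/s^{n+1}A)\rightarrow X(A/s^nA)$, $n\geq1$, are surjective. Since $X$ is affine, it follows that $X(A)=\varprojlim X(A/s^nA)$ is nonempty. Finally, the identity
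$$
 (\sigma z)^p-\sigma^{p-1}(\sigma z)-b=\sigma^p(z^p-z-b\mu^p)
$$
shows that $w\mapsto\sigma z$ defines a $K$-algebra homomorphism $A\rightarrow E_{b\mu^p}$.
\end{proof}

\begin{proposition}\label{prop:differences}
In the situation of Lemma \ref{lem:deform}, suppose that $K$ is large. Then for every $N\geq1$ there are $\mu_0,\dots,\mu_N\in K$ such that
\begin{equation}\label{eqn:differences}
 X\big(K_{b(\mu_i-\mu_j)^p}\big)\neq\emptyset\quad\mbox{for all }0\leq i<j\leq N.
\end{equation}
\end{proposition}

\begin{proof}
Let $X\subseteq\mathbb{A}^d_K$ be given by $f_1=\dots=f_r=0$. Substitute $\sum_{l<p}y_{kl}z^l$ for the $k$-th coordinate, reduce modulo $z^p-z-c$ with $c$ an indeterminate, and equate the coefficients of $1,z,\dots,z^{p-1}$ to zero. The resulting equations in $c$ and the $y_{kl}$ describe a Weil restriction of $X$. They give an existential $\Lring(K)$-formula $\theta(c)$ such that, for every field $L\supseteq K$ and $c\in L$,
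$$
 L\models\theta(c)\iff X(L_c)\neq\emptyset.
$$
For $0\leq i<j$ we have $s^{-i}-s^{-j}\notin K[\![s]\!]$. So by Lemma \ref{lem:deform} the existential $\Lring(K)$-sentence
$$
 \exists\mu_0,\dots,\mu_N\bigwedge_{i<j}\theta\big(b(\mu_i-\mu_j)^p\big)
$$
holds in $K(\!(s)\!)$, with witnesses $\mu_i=s^{-i}$. As $K\ec K(\!(s)\!)$, it holds in $K$.
\end{proof}

\begin{theorem}\label{thm:points}
Let $K$ be large and AS-finite, and let $X$ be a smooth $K$-variety. If $X(K^\perf)\neq\emptyset$, then $X(K)\neq\emptyset$.
\end{theorem}

\begin{proof}
Replacing $X$ by an open neighbourhood of the given point, we may assume that $X$ is affine. The point is rational over the top field of a tower $K=K_0\subseteq\dots\subseteq K_n$ of purely inseparable extensions of degree $p$. Each $K_i$ is large and AS-finite by Lemma \ref{lem:AS}, and $X_{K_i}$ is smooth. By descending induction it therefore suffices to treat the case where $X(K(b^{1/p}))\neq\emptyset$ for some $b\in K\setminus K^p$.

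Let $N=|K/\wp(K)|$ and take $\mu_0,\dots,\mu_N$ as in Proposition \ref{prop:differences}. Two of the $N+1$ elements $b\mu_i^p$ are congruent modulo $\wp(K)$. So for some $i<j$,
$$
 c:=b(\mu_i-\mu_j)^p=b\mu_i^p-b\mu_j^p\in\wp(K).
$$
Thus there is a $K$-algebra homomorphism $K_c\rightarrow K$. As $X(K_c)\neq\emptyset$ by (\ref{eqn:differences}), we get $X(K)\neq\emptyset$.
\end{proof}

This is Theorem \ref{thm:main}$(a)$.

\begin{corollary}\label{cor:PAC}
Let $K$ be large and AS-finite. Then the Brauer group of $K$ has no $p$-torsion, and if $K^\perf$ is PAC, then so is $K$.
\end{corollary}

\begin{proof}
The Brauer group of the perfect field $K^\perf$ has no $p$-torsion. So the Severi--Brauer variety of a $p$-torsion class over $K$ has a $K^\perf$-rational point, hence a $K$-rational point, and the class is trivial. For the second claim apply Theorem \ref{thm:points} to the smooth locus of a geometrically integral $K$-variety.
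\end{proof}

\section{Existential closedness and rational places}
\label{sec:places}

\noindent
Theorem \ref{thm:points} reduces all questions of existential closedness over $K$ to the perfect hull.

\begin{proposition}\label{prop:ec}
Let $K$ be large and AS-finite, and let $L/K$ be any extension. Then $K\ec L$ if and only if $L/K$ is separable and $K^\perf\ec LK^\perf$.
\end{proposition}

\begin{proof}
The two conditions are necessary by Lemma \ref{lem:ec}$(b)$. Suppose that they hold, and let $X$ be a smooth affine $K$-variety with $X(L)\neq\emptyset$. Then $X(LK^\perf)\neq\emptyset$, so $X(K^\perf)\neq\emptyset$, and Theorem \ref{thm:points} gives $X(K)\neq\emptyset$. Now apply Lemma \ref{lem:ec}$(a)$.
\end{proof}

\begin{theorem}\label{thm:R4}
Every large AS-finite field satisfies {\rm(R4)}.
\end{theorem}

\begin{proof}
Let $K$ be such a field and let $v$ be a $K$-rational place of an extension $L$. Then $L/K$ is regular, in particular separable. The extension of $v$ to $LK^\perf$ is trivial on $K^\perf$, and its residue field is purely inseparable over $Lv=K$. It is therefore a $K^\perf$-rational place. As $K^\perf$ is perfect and large, Theorem \ref{thm:Kuhlmann} gives $K^\perf\ec LK^\perf$, and Proposition \ref{prop:ec} gives $K\ec L$.
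\end{proof}

Together, Proposition \ref{prop:ec} and Theorem \ref{thm:R4} prove Theorem \ref{thm:main}$(b,c)$.

\begin{remark}\label{rem:local}
The field $\mathbb{F}_q(\!(t)\!)$ is large but not AS-finite. Its Brauer group is $\mathbb{Q}/\mathbb{Z}$, so by the proof of Corollary \ref{cor:PAC} the conclusion of Theorem \ref{thm:points} is false for it. A proof of (R4) for this field would thus have to extract more from a rational place than the existence of points over the perfect hull.
\end{remark}

\section{The first-order theory and the perfect hull}
\label{sec:transfer}

\noindent
In this section we fix a perfect field $C$, and all fields extend $C$. In statements about computability we assume that $C$ is presented as a computable field. For an $\Lring(C)$-formula $\varphi$ let $\varphi^{(n)}$ be obtained from $\varphi$ by replacing each constant $c$ by $c^{p^n}$. Since $x\mapsto x^{p^n}$ is an isomorphism $K^{1/p^n}\rightarrow K$, for every tuple $a$ from $K^{1/p^n}$ we have
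\begin{equation}\label{eqn:twist}
 K^{1/p^n}\models\varphi(a)\iff K\models\varphi^{(n)}(a^{p^n}).
\end{equation}
To speak about all of $K^\perf$ inside $K$ we need a uniform version of Theorem \ref{thm:points} which allows singular varieties.

\begin{proposition}\label{prop:uniform}
For every existential $\Lring(C)$-formula $\varphi(x)$ there is an $n$, computable from $\varphi$, with the following property: if $K$ is large and AS-finite, $a$ is a tuple from $K$, and $K^\perf\models\varphi(a)$, then $K^{1/p^n}\models\varphi(a)$.
\end{proposition}

\begin{proof}
We may assume that $\varphi(x)$ is $\exists y\,(f(x,y)=0)$ for a tuple $f$ of polynomials over $C$. By a \emph{chart} we mean an integer $m\geq0$, its \emph{level}, together with polynomials $g_1,\dots,g_k,h\in C[x,y]$ such that $h$ is divisible by a $k\times k$ minor of $(\partial g_i/\partial y_j)$. For a tuple $a$ from a field $K$, a chart defines the variety
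$$
 Y_a:\quad g_1(a^{1/p^m},y)=\dots=g_k(a^{1/p^m},y)=0,\quad h(a^{1/p^m},y)\neq0
$$
over $K^{1/p^m}$, which is smooth by the Jacobian criterion. Let $(a,y)$ be a zero of $f$ in an algebraically closed field $\Omega$. We say that the chart \emph{covers} $(a,y)$ if $y\in Y_a(\Omega)$ and $f(a,\cdot)$ vanishes on $Y_a(\Omega)$. For a fixed chart this is a first-order property of $(a,y)$ in $\Omega$.

Every zero $(a,y)$ is covered by some chart. Indeed, let $P=C(a)^\perf$ and let $Z$ be the Zariski closure of $y$ over $P$. As $P$ is perfect, the integral variety $Z$ is smooth at its generic point. So there are polynomials $g_1,\dots,g_k,h$ over $P$ such that $Z$ is given by $g_1=\dots=g_k=0$ where $h\neq0$, and such that neither $h$ nor a suitable $k\times k$ minor of $(\partial g_i/\partial y_j)$ vanishes at $y$. After clearing denominators, their coefficients lie in $C[a^{1/p^m}]$ for some $m$. Lift them to $C[x,y]$ and multiply $h$ by that minor. The resulting chart covers $(a,y)$, because $f(a,\cdot)$ vanishes on $Z$.

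By compactness, finitely many charts cover all zeros of $f$ in all algebraically closed extensions of $C$. Such a finite list can be found by a search, since the theory of algebraically closed extensions of $C$ is decidable. Let $n$ bound the levels in the list. If $y$ witnesses $K^\perf\models\varphi(a)$, take a chart from the list that covers $(a,y)$. Then $Y_a$ is a smooth variety over $K^{1/p^n}$ with a $K^\perf$-rational point. By Lemma \ref{lem:AS} and Theorem \ref{thm:points} it has a $K^{1/p^n}$-rational point, which witnesses $\varphi(a)$.
\end{proof}

\begin{lemma}\label{lem:elementary}
Let $N\geq1$ and let $T$ be a set of $\forall\exists$-sentences of $\Lring(C)$ such that $|M/\wp(M)|\leq N$ for every field $M\models T$. Then the large fields $K$ with $K^\perf\models T$ form an elementary class. It has a computably enumerable axiomatisation if $T$ is computably enumerable.
\end{lemma}

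\begin{proof}
We take the axioms saying that $K$ is a large field extending $C$ with $|K/\wp(K)|\leq N$. They hold in the class by Lemma \ref{lem:AS}. For each sentence $\forall x\,\varphi(x)$ in $T$, with $\varphi$ existential and $n$ as in Proposition \ref{prop:uniform}, we add the axioms
$$
 \forall x\,\varphi^{(j+n)}(x^{p^n}),\qquad j\geq0.
$$
By (\ref{eqn:twist}), the $j$-th of these says that $K^{1/p^{j+n}}\models\varphi(a)$ for all tuples $a$ from $K^{1/p^j}$. Together they imply $K^\perf\models\forall x\,\varphi(x)$. The converse is Proposition \ref{prop:uniform}, applied to the large AS-finite fields $K^{1/p^j}$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $K$ be large and AS-finite, of finite degree of imperfection $e$, and suppose that the $\Lring(C)$-theory $T$ of $K^\perf$ is model complete.
\begin{enumerate}[$(a)$]
\item The models of the $\Lring(C)$-theory of $K$ are precisely the large fields $L$ of degree of imperfection $e$ with $L^\perf\models T$.
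\item This theory becomes model complete after adding constants for a $p$-basis.
\item It is decidable if $T$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Being model complete, $T$ is axiomatised by its $\forall\exists$-consequences \cite[\S8.3]{Hodges}. Being complete, it fixes the finite order of $M/\wp(M)$ in its models $M$. So by Lemma \ref{lem:elementary} the fields $L$ described in $(a)$ are the models of a theory $T_e$, which can be taken computably enumerable if $T$ is decidable. All of them are AS-finite, and $K$ is among them. Let $T_e^*$ be $T_e$ together with the statement that new constants $b_1,\dots,b_e$ form a $p$-basis. It suffices to show that $T_e^*$ is model complete and that $T_e$ is complete.

Let $L\subseteq L'$ be models of $T_e^*$. They have a common $p$-basis, so $L'/L$ is separable. Model completeness of $T$ gives $L^\perf\prec L'^\perf$, hence $L^\perf\ec L'L^\perf$. By Proposition \ref{prop:ec} we get $L\ec L'$. So $T_e^*$ is model complete by Robinson's test.

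Now let $L$ and $L'$ be any models of $T_e$, and let $b$ be a $p$-basis of $L$. We will embed $L$ over $C$ into an elementary extension of $L'$ in such a way that $b$ is mapped to a $p$-basis. By the previous paragraph such an embedding is elementary, so that $T_e$ is complete. By compactness it suffices to find, for each finitely generated $C[b]$-subalgebra $A$ of $L$, a $C$-homomorphism $A\rightarrow L'$ that maps $b$ to a $p$-basis.

As $C$ is perfect, $b$ is algebraically independent over $C$ and is a $p$-basis of $C(b)$, so $L/C(b)$ is separable. After inverting an element of $A$ we may therefore assume that the morphism
$$
 b\colon X={\rm Spec}\,A\longrightarrow\mathbb{A}^e_C
$$
is smooth. In particular $X$ is smooth over $C$. It has a point in $L^\perf$, hence one in $L'^\perf$ because $T$ is complete, and hence one in $L'$ by Theorem \ref{thm:points}. Let $a\in L'^e$ be the image of such an $L'$-rational point.

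Let $b'$ be a $p$-basis of $L'$, let $\partial_1,\dots,\partial_e$ be the derivations of $L'$ with $\partial_jb'_i=\delta_{ij}$, and put $J=(\partial_ja_i)_{i,j}$. By smoothness, $X$ has an $L'[\![s]\!]$-point over $a+s^pb'$, and clearly $\det(J+s^pI)\neq0$. Since $L'\ec L'(\!(s)\!)$, there is $\lambda\in L'$ such that $X$ has an $L'$-rational point over $a+\lambda^pb'$ and $\det(J+\lambda^pI)\neq0$. But $J+\lambda^pI$ is the matrix $(\partial_j(a_i+\lambda^pb_i'))_{i,j}$, so $a+\lambda^pb'$ is a $p$-basis of $L'$. This point of $X$ is the required homomorphism.
\end{proof}

Theorem \ref{thm:intro_transfer} is the case $C=\mathbb{F}_p$.

\begin{question}
Is the theory of every bounded large field determined by its degree of imperfection and the theory of its perfect hull?
\end{question}

\section{Purely inseparable constant extensions}
\label{sec:constants}

\noindent
We finally turn to the two problems of \cite{KK26}. The fields in this section need not be AS-finite, and for the first problem they need not be large either.

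\begin{theorem}\label{thm:P1}
Let $K$ be a field of finite degree of imperfection, and let $v$ be a discrete valuation on an extension $F$ of $K$, trivial on $K$, such that $Fv/K$ is finite and purely inseparable. Then for all sufficiently large $n$, the residue field of $FK^{1/p^n}$ is $K^{1/p^n}$.
\end{theorem}

\begin{proof}
Let $[K:K^p]=p^e$ and $K_n=K^{1/p^n}$, so that $[K_{n+1}:K_n]=p^e$. Let $E_0$ be the completion of $F$ and put $E_n=E_0K_n$. This is a finite purely inseparable extension of $E_0$, hence a complete discretely valued field, and $FK_n$ is dense in it. So $FK_n$ and $E_n$ have the same residue field $k_n$, which is finite and purely inseparable over $K_n$. Put $m_n=[k_n:K_n]$, and let $r_n$ and $f_n$ be the ramification index and the residue degree of $E_{n+1}/E_n$. Computing $[k_{n+1}:K_n]$ in two ways and using the fundamental inequality, we get
\begin{equation}\label{eqn:degrees}
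 f_nm_n=p^em_{n+1}\qquad\mbox{and}\qquad r_nf_n\leq[E_{n+1}:E_n]\leq p^e.
\end{equation}
Hence $r_nm_{n+1}\leq m_n$, and the sequence $(m_n)$ is eventually constant. Replacing $K$ and $F$ by $K_n$ and $FK_n$ for a large $n$, we may assume that it is constant, and we have to show that $k_0=K$.

Now (\ref{eqn:degrees}) gives $r_n=1$ and $f_n=[E_{n+1}:E_n]=p^e$ for all $n$. In particular, if we normalise $vE_0=\mathbb{Z}$, then $vE_n=\mathbb{Z}$ for all $n$. From $E_{n+1}^p\subseteq E_n$ we get $k_{n+1}\subseteq k_n^{1/p}$. Both of these fields have degree $p^e$ over $k_n$, the latter because $k_n/K$ is finite. So they are equal, and $k_n=k_0^{1/p^n}$ for all $n$.

Suppose that $k_0\neq K$, and choose $a\in K\setminus K^p$ with $a^{1/p}\in k_0$. For each $n$ there is then $u_n\in E_n$ with residue $a^{1/p^{n+1}}$. The element $u_n^p-a^{1/p^n}$ lies in $E_n$ and has positive value, so its value is at least $1$. Therefore $w_n=u_n^{p^n}$, which lies in $E_0$, satisfies
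$$
 p\cdot v(w_n-a^{1/p})=v(w_n^p-a)=p^n\,v(u_n^p-a^{1/p^n})\geq p^n.
$$
Thus $w_n$ converges to $a^{1/p}$ in $E_1$. As $E_0$ is complete, $a^{1/p}\in E_0$. But then
$$
 [E_1:E_0]\leq[K_1:K(a^{1/p})]=p^{e-1},
$$
a contradiction.
\end{proof}

Since $K^{1/p^n}/K$ is finite, this proves Theorem \ref{thm:intro_KK}$(a)$. For the second problem we enlarge the given extension until purely inseparable constant extensions no longer help.

\begin{lemma}\label{lem:relperf}
Let $K$ be a field of finite degree of imperfection. Every extension $L$ of $K$ with a $K$-rational place is contained in a field $M$ with a $K$-rational place such that $M=KM^{p^n}$ for all $n$.
\end{lemma}

\begin{proof}
By Zorn's lemma, take an algebraic extension of the valued field $L$ which is maximal with residue field $K$. Its value group is divisible: otherwise, for some prime $\ell$, adjoining an $\ell$-th root of an element whose value is not divisible by $\ell$ would give an extension of degree and ramification index $\ell$, and so with the same residue field. Let $(M,v)$ be a maximal immediate extension of this field.

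The valued field $M^p$ is isomorphic to $M$, hence maximal, and maximal valued fields are defectless \cite[Theorem 31.21]{Warner}. Its value group is $p\cdot vM=vM$ and its residue field is $K^p$. So every finite subextension of $M/M^p$ has degree at most $[K:K^p]$, that is, $[M:M^p]\leq[K:K^p]$. On the other hand $KM^p$ has residue field $K$, so $[KM^p:M^p]\geq[K:K^p]$. Thus $M=KM^p$, and iterating gives the claim.
\end{proof}

\begin{theorem}\label{thm:P2}
For a large field $K$ of finite degree of imperfection the following are equivalent:
\begin{enumerate}[$(1)$]
\item $K$ satisfies {\rm(R4)}.
\item For every extension $L/K$ with a $K$-rational place there is a finite purely inseparable extension $K'/K$ such that $K''\ec LK''$ for every algebraic extension $K''/K'$.
\item For every extension $L/K$ with a $K$-rational place there is an $n$ such that $K\ec KL^{p^n}$.
\end{enumerate}
\end{theorem}

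\begin{proof}
If (1) holds, then (2) holds with $K'=K$ by Lemma \ref{lem:ec}$(b)$. That (2) implies (3) is seen as in \cite{KK26}: take $K''=K^{1/p^n}\supseteq K'$ and apply $x\mapsto x^{p^n}$ to $K''\ec LK''$. Assume (3), let $L/K$ have a $K$-rational place, and choose $M\supseteq L$ as in Lemma \ref{lem:relperf}. Applying (3) to $M$ gives $K\ec KM^{p^n}=M$ for some $n$, and in particular $K\ec L$.
\end{proof}

The equivalence of (1) and (2) is Theorem \ref{thm:intro_KK}$(b)$.

\begin{remark}\label{rem:P2}
Statements (2) and (3) are the two statements that Open Problem 2 of \cite{KK26} asks about. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ do not use that $[K:K^p]$ is finite. By Theorem \ref{thm:R4} the problem therefore has a positive answer for every large AS-finite field, with $K'=K$ and $n=0$. For $K=\mathbb{F}_q(\!(t)\!)$ it is exactly as hard as (R4).
\end{remark}

\end{document}
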